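# SL_m-invariants of generic matrices: arbitrary characteristic, explicit elements and optimal degrees

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $k$ be an infinite field and $m,n\ge2$. Let $G=G_{m,n}$ be the algebra generated by $m$ generic $n\times n$ matrices $X_1,\dots,X_m$. Write $T$ for its trace ring, $UD$ for its division algebra of fractions, and $K$ for the centre of $UD$. The group $GL_m$ acts by linear substitutions. The degree $d$ part of a graded ring $R$ is denoted $R[d]$. Put $D=(m-1)n^2-m^2+1$.

### Previous results

For $\operatorname{char}k=0$ and $m\le n^2-2$, Reichstein and Vonessen [RV] proved:

* $G^{SL_m}$ has PI-degree $n$, and so does $UD^{GL_m}$ if $n\geq 3$.
* For $R=G,T,Z(G),Z(T)$, the number $\limsup_d d^{-D}\dim R^{SL_m}[d]$ is finite and nonzero.

Their proof is nonconstructive and gives no degree bound. They left two problems open. The first is whether these results hold in prime characteristic, "perhaps, not dividing $n$". The second is to write down any nonconstant element of $G^{SL_m}$ when $2n\le m\le n^2-2$. Such elements were known for $m<2n$ (the standard polynomial $s_m$) and for $m=n^2-1,n^2$ (Formanek [F]).

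I know of no later solution of either problem. Guralnick and Lawther [GL] determine generic stabilizers on Grassmannians in all characteristics, but for irreducible modules, which excludes $M_n$. Procesi [P] and Huber–Procesi [HP] revisit Formanek's theorem and develop its method for tensor polynomials.

### New results

We solve both problems, and we show that PI-degree $n$ is reached in degree linear in $m$, independently of $n$.

Let $\Gamma=(\operatorname{tr}X_iX_j)$ and $\delta=\det\Gamma$. For $m\le n^2-2$ and $n\geq 3$ define
$$P(Y)=\sum_{i,j}(\Gamma^{-1})_{ij}\operatorname{tr}(X_jY)X_i,\qquad A=P(1),\qquad B=P(A^2).$$
Thus $P$ is the orthogonal projection onto the span of the $X_i$.

**Theorem A.** *Let $k$ have any characteristic.*

1. *The ring $G^{SL_m}$ has PI-degree $n$ if and only if $m\le n^2-2$ and $(m,n,\operatorname{char}k)\ne(2,2,2)$. In all other cases it is commutative.*
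2. *If $n\ge3$ and $m\le n^2-2$, the $GL_m$-invariants $A,B$ generate $UD$ over $K$. In particular $UD^{GL_m}$ has degree $n$.*

Let $v$ be a word containing each of two letters $\mathsf x,\mathsf y$ exactly $m$ times. For $\sigma,\pi\in S_m$, form the monomial $v(\sigma,\pi)$ by replacing the $i$th $\mathsf x$ by $x_{\sigma(i)}$ and the $i$th $\mathsf y$ by $x_{\pi(i)}$. Put
$$[v]=\sum_{\sigma,\pi}\operatorname{sgn}(\sigma\pi)\,v(\sigma,\pi)\in k\langle x_1,\dots,x_m\rangle .$$
This polynomial transforms by $\det^2$, so it is $SL_m$-invariant.

For $1\le m\le n^2$, write uniquely $m=n^2-j^2+a$ with $1\le j\le n$ and $1\le a\le 2j-1$. Define
$$v_{m,n}=\mathsf x^{2n-1}\mathsf y^{2n-1}\,\mathsf x^{2n-3}\mathsf y^{2n-3}\cdots\mathsf x^{2j+1}\mathsf y^{2j+1}\,\mathsf x^a\mathsf y^a,\qquad f_{m,n}=[v_{m,n}].$$
When $j=n$ the word is $\mathsf x^a\mathsf y^a$.

**Theorem B.** *Let $\operatorname{char}k=0$ and $1\le m\le n^2$. Then $f_{m,n}(X_1,\dots,X_m)$ has nonzero trace. For $2n\le m\le n^2$ it is a nonconstant element of $G^{SL_m}$ of the least possible degree, namely $2m$.*

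The case $m=n^2$ is Regev's conjecture, proved by Formanek [F].

**Theorem C.** *Let $\operatorname{char}k=0$.*

1. *If $2\le m\le(n-2)^2$, the two invariants $f_{m,n-2}$ and $[\mathsf{xy}\,v_{m-1,n-2}]$, both of degree $2m$, generate a subalgebra of $G^{SL_m}$ of PI-degree $n$. The degree $2m$ is optimal.*
2. *For all $2\le m\le n^2-2$, two homogeneous invariants of degree at most $24m$ generate a subalgebra of PI-degree $n$.*

Both optimality claims follow from one observation. Degrees of invariants are multiples of $m$, and the invariants of degree $m$ are the multiples of $s_m$. These commute with one another, and they vanish for $m\ge2n$ by the Amitsur–Levitzki theorem. I have not determined the optimal degree in Theorem C for $(n-2)^2<m\le n^2-2$.

**Theorem D.** *Let $n\ge3$ and $m\le n^2-2$. There is a positive rational number $c_{m,n}$, independent of $k$ and of its characteristic, such that*
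$$\dim R^{SL_m}[rm]=\begin{cases}c_{m,n}\,r^D+O(r^{D-1}),&R=Z(G),\ Z(T),\\ n^2c_{m,n}\,r^D+O(r^{D-1}),&R=G,\ T.\end{cases}$$

## 2. Standard facts

Let $C=k[M_n^m]^{GL_n}$. In arbitrary characteristic the trace ring means $T=CG$. We use the following facts; see [R] for the PI theory.

**(S1)** $C$ is finitely generated, and it is generated by the coefficients of the characteristic polynomials of words in the $X_i$ (Donkin [D]). In characteristic zero traces suffice. The ring $T$ is a finite $C$-module with centre $C$.

**(S2)** $UD$ is the ring of central fractions of $G$, and every nonzero ideal of $G$ contains a nonzero central element. The field $K=\operatorname{Frac}C$ has transcendence degree $(m-1)n^2+1$.

**(S3)** The $K$-span of a subalgebra of $UD$ is a division algebra with the same multilinear identities. So the PI-degree of the subalgebra divides $n$, and equals $n$ exactly when this span is $UD$. This holds if the values of some of its elements at one point span $M_n(\bar k)$.

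**(S4)** In characteristic zero, if some value of $f\in G$ has a simple eigenvalue, then $f$ has $n$ distinct eigenvalues. Indeed, its characteristic polynomial is a power of an irreducible polynomial over $K$, and the exponent must be $1$. This argument appears in [RV, §10].

## 3. Proof of Theorem A

### 3.1. The elements $A$ and $B$

Give $M_n$ the nondegenerate form $\operatorname{tr}(YZ)$. Write $P_W$ for the orthogonal projection onto a nondegenerate subspace $W$. Over $\mathbb C$, Chirvasitu and Wasilewski [CW] use a different covariant of this projection to study automorphisms of operator systems.

**Lemma 1.** *Let $n\ge3$ and $2\le m\le n^2-2$. There is a nondegenerate $m$-dimensional subspace $W\subset M_n(\bar k)$ such that $a=P_W(1)$ and $b=P_W(a^2)$ generate $M_n(\bar k)$.*

*Proof.* We choose $a$ and $b$ first, and then $W$. Take a diagonal matrix $a$ with distinct entries whose power sums $p_i=\operatorname{tr}a^i$ satisfy $p_1=p_2$, as follows.

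* In characteristic $\ne2$, let $a=(\operatorname{tr}u/\operatorname{tr}u^2)\,u$ for a general diagonal matrix $u$. Then $p_1=p_2\notin\{0,n\}$. Let $\beta$ be a general scalar.
* In characteristic $2$, take $p_1=m$ and $p_3\notin\{0,1\}$. This is possible by Newton's formulas, since $n\ge3$. Then $p_4=p_2=p_1$. Let $\beta=p_3^2$.

Since $1,a,a^2$ are linearly independent, we can choose the diagonal of $b$ so that
$$\operatorname{tr}b=\operatorname{tr}ab=p_3,\qquad \operatorname{tr}a^2b=\beta.$$
Choose the off-diagonal entries of $b$ all nonzero and such that $\operatorname{tr}b^2=\beta$. In characteristic $\neq2$ this prescribes $\sum_{i<j}b_{ij}b_{ji}$, a sum of at least three terms. In characteristic $2$ it is automatic, because $\operatorname{tr}b^2=(\operatorname{tr}b)^2$.

The matrix units $e_{ii}$ are polynomials in $a$, and $e_{ii}be_{jj}\ne0$ for $i\neq j$. So $a$ and $b$ generate $M_n$.

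Let $U_1$ be spanned by $a,b$, and $U_2$ by $1-a,\ a^2-b$. These planes are orthogonal by construction. They meet in zero because $1,a,a^2,b$ are independent. It suffices to find a nondegenerate $m$-dimensional $W$ with $U_1\subseteq W\subseteq U_2^\perp$. The Gram matrices of $U_1$ and $U_2$ are
$$\begin{pmatrix}p_1&p_3\\p_3&\beta\end{pmatrix},\qquad \begin{pmatrix}n-p_1&p_1-p_3\\p_1-p_3&p_4-\beta\end{pmatrix}.$$

In characteristic $\ne2$ both are invertible. Then $(U_1+U_2)^\perp$ is nondegenerate of dimension $n^2-4$. Adjoin to $U_1$ any $m-2$ members of an orthogonal basis of this space.

In characteristic $2$ both Gram matrices are nonzero, with determinants $(m-1)p_3^2$ and $(n-m-1)(p_1-p_3)^2$. If $m$ is even, put $U_1'=U_1$. If $m$ is odd, the radical of $U_1$ is a line not contained in $U_2$. Choose $w\in U_2^\perp$ not orthogonal to this line, and put $U_1'=U_1+\bar kw$. In both cases $U_1'$ is nondegenerate and orthogonal to $U_2$.

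In the same way, if $n^2-m$ is odd, enlarge $U_2$ inside $(U_1')^\perp$ to a nondegenerate 3-dimensional space $U_2'$. Otherwise put $U_2'=U_2$. Now $m-\dim U_1'$ is even and lies between $0$ and $\dim(U_1'+U_2')^\perp$. A nondegenerate symmetric bilinear space is an orthogonal sum of lines and planes, so it has nondegenerate subspaces of every even dimension up to its own. Adjoin one of dimension $m-\dim U_1'$ to $U_1'$. ∎

By the lemma, $\delta\ne0$. The elements $A$ and $B$ depend only on the span of the $X_i$, so they are $GL_m$-invariant. Part 2 of Theorem A now follows from (S3). Also, $\delta A$ and $\delta^3B$ lie in $T^{SL_m}$ and have degrees $2m$ and $6m$.

### 3.2. Removing the traces

Keep the assumptions $n\ge3$ and $m\le n^2-2$. Choose words $E_1,\dots,E_{n^2}$ in $A,B$ forming a $K$-basis of $UD$. The $X_j$ are independent over $K$, so after renumbering the matrix
$$y=(\operatorname{tr}E_iX_j)_{1\le i,j\le m}$$
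is invertible. Regard $X=(X_1,\dots,X_m)$ as a row. The substitution $X\mapsto Xg$ sends $y$ to $yg$. For a large fixed $e$, the element $\eta=\delta^e\det y$ lies in $C^{SL_m}$ and has degree $(2e+1)m$.

For $c\in C$, expand $c(Xg)=\sum_\nu c_\nu g^\nu$ in monomials in the entries of $g$. Since $k$ is infinite, the $c_\nu$ lie in the span of the $GL_m$-orbit of $c$. Put $\widetilde c=c(Xy^{-1})$. This element of $C[1/(\delta\eta)]$ is $GL_m$-invariant, and
$$\widetilde c=\sum_\nu c_\nu\,(y^{-1})^\nu,\qquad c=\sum_\nu\widetilde{c_\nu}\,y^\nu. \tag{1}$$

**Lemma 2.** *There is a nonzero homogeneous $h\in C^{SL_m}$ with $hT\subseteq G$.*

*Proof.* The set $\mathfrak c=\{c\in C:cT\subseteq G\}$ is a $GL_m$-stable ideal of $C$. We first show that it is nonzero, by the Razmyslov–Zubrilin argument.

Let $I\ne0$ be the ideal of $G$ generated by the values of the Capelli polynomial alternating in $n^2$ variables. Let $w$ be a word. Multiplying each alternating variable on the left by $\lambda-w$ multiplies the value by $\det(\lambda-w)^n$. Hence $C'I\subseteq I$, where $C'$ is generated by the coefficients of all the polynomials $\det(\lambda-w)^n$.

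By (S1), $C$ is integral over $C'$, and hence finite over it. So $T=\sum C't_i$ for finitely many $t_i$. By (S2) there are nonzero central elements $z_1,z_2\in G$ with all $z_1t_i\in G$ and $z_2\in I$. Then $z_1z_2\in\mathfrak c$.

By the second formula in (1), some $c\in\mathfrak c$ has $\widetilde c\ne0$. By the first, $h=(\delta\eta)^s\widetilde c$ lies in $\mathfrak c$ for large $s$. ∎

The elements $h\delta A$ and $h\delta^3B$ lie in $G^{SL_m}$ and generate $UD$ over $K$. So $G^{SL_m}$ has PI-degree $n$.

### 3.3. The remaining cases

Let $m=n=2$. Put $Q=[X_1,X_2]$ and $S=\operatorname{tr}(X_1)X_2-\operatorname{tr}(X_2)X_1$. The polarized Cayley–Hamilton identity gives $X_iQ=Q(\operatorname{tr}X_i-X_i)$, and hence $SQ=-QS$. Both $Q$ and
$$Q'=X_1QX_2-X_2QX_1=Q(S-Q)$$
lie in $G^{SL_2}$. Their commutator is $2Q^2S$. So they generate an algebra of PI-degree $2$ unless $\operatorname{char}k=2$.

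For the commutativity statements, work over $\bar k$. If conjugation by $g\in GL_n$ acts on a tuple as an element of $SL_m$ does, then the value of every invariant at that tuple commutes with $g$. We apply this to a general tuple.

* If $m\ge n^2$, the tuple spans $M_n$. Conjugation has determinant $1$ on $M_n$, so every $g$ qualifies.
* If $m=n^2-1$, the span is $Y^\perp$ for a matrix $Y$ with distinct eigenvalues. Every $g$ commuting with $Y$ qualifies.
* If $m=n=\operatorname{char}k=2$, use $SL_2$ to arrange $\operatorname{tr}X_2=0$. Conjugation by $g=QX_2$ fixes $X_2$ and sends $X_1$ to $X_1+\operatorname{tr}(X_1X_2)X_2^{-1}$. Since $X_2^{-1}$ is a multiple of $X_2$, this nonscalar $g$ qualifies.

In each case the values of the invariants lie in a commutative algebra. This proves Theorem A. ∎

## 4. Proof of Theorem B

We may take $k=\mathbb C$. We sum $\operatorname{tr}f_{m,n}$ over all $m$-element subsets of an orthonormal basis of $M_n$, and identify the sum, up to sign, with a value of a positive definite form.

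The reduction to the symmetric group extends the method of [F], as presented in [P, HP]. For Jucys–Murphy elements in Weingarten calculus, see [MN].

Write $m=n^2-j^2+a$ as in Section 1, and put
$$t=n^2-m,\qquad L=t+1,\qquad q=n-j,\qquad N=L+q.$$

### 4.1. A positivity lemma

Let $J_l=\sum_{i<l}(i\ l)\in\mathbb C[S_N]$ be the Jucys–Murphy elements, and in this section let $s_l=(l\ \ l+1)$. We use these classical facts [J].

* The $J_l$ commute and are self-adjoint for the involution $\sigma^*=\sigma^{-1}$.
* $J_{l+1}$ commutes with $S_l$, and $s_lJ_{l+1}=J_ls_l+1$.
* In the irreducible representation indexed by a partition, the eigenvalues of the $J_l$ are contents of boxes of that partition.
* The central element $\kappa(z)=\prod_{l\le N}(z+J_l)$ equals $\sum_\sigma z^{\#\text{cycles}(\sigma)}\sigma$. The element $\kappa(n)$ vanishes exactly on the blocks whose partitions have more than $n$ rows.

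Put $R_l(z)=(z+J_l)^{-1}$, with $z$ an indeterminate. Let $\mathcal P(l,b)$ be the set of nonempty sums of products of the elements $R_h(z+i)$, where $h\le l$ and $i$ is an integer with $|i|\le b$. Empty products are allowed.

Let $\mathcal E_l:\mathbb C[S_{l+1}]\to\mathbb C[S_l]$ delete the terms outside $S_l$. This is a map of $\mathbb C[S_l]$-bimodules. Finally, let $\rho=s_Ls_{L+1}\cdots s_{N-1}$.

**Lemma 3.** *We have $\mathcal E_L\cdots\mathcal E_{N-1}\big(\rho\,\kappa(z)^{-1}\big)=(-1)^qH(z)$ for some $H(z)\in\mathcal P(L,q)$.*

*Proof.* The relation $s_lJ_{l+1}=J_ls_l+1$ gives
$$s_lR_{l+1}=R_ls_l-R_lR_{l+1}. \tag{2}$$
Put $g_l=\mathcal E_l(R_{l+1})$, which commutes with $S_l$. By (2), $\mathcal E_l(s_lR_{l+1})=-R_lg_l$.

Now multiply (2) on the left by $s_l$ and apply $\mathcal E_l$. Since $\mathcal E_l(s_lR_ls_l)=g_{l-1}$, we obtain $g_l=g_{l-1}+R_l^2g_l$. As $g_0=1/z=R_1(z)$, it follows that
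$$g_l(z)=R_1(z)\prod_{h\le l}\big(1+R_h(z-1)R_h(z+1)\big). \tag{3}$$

Write $u\{z_1,\dots,z_r\}$ for $(-1)^{r-1}$ times the divided difference of a function $u$. Then
$$R_h\{z_1,\dots,z_r\}=\prod_iR_h(z_i),\qquad (uv)\{z_1,\dots,z_r\}=\sum_iu\{z_1,\dots,z_i\}\,v\{z_i,\dots,z_r\}.$$
By (3), the element
$$\mathcal E_l\big(R_{l+1}(z_1)\cdots R_{l+1}(z_r)\big)=g_l\{z_1,\dots,z_r\}$$
is therefore a nonempty sum of products of elements $R_h(z_i+\epsilon)$ with $h\le l$ and $\epsilon\in\{0,\pm1\}$. This remains true when some of the $z_i$ coincide.

Iterating (2) and applying $\mathcal E_l$ gives, for $r\geq1$,
$$\mathcal E_l\big(s_lR_{l+1}(z_1)\cdots R_{l+1}(z_r)\big)=-\sum_{i=1}^rR_l(z_1)\cdots R_l(z_i)\,g_l\{z_i,\dots,z_r\}.$$
Hence $-\mathcal E_l(s_lR_{l+1}(z)p)\in\mathcal P(l,b+1)$ whenever $p\in\mathcal P(l+1,b)$. Descending induction on $l$ now yields
$$\mathcal E_l\cdots\mathcal E_{N-1}\big(\rho\kappa(z)^{-1}\big)=(-1)^{N-l}s_L\cdots s_{l-1}\,R_1(z)\cdots R_l(z)\,p_l$$
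with $p_l\in\mathcal P(l,N-l)$. Take $l=L$. ∎

Let $\tau$ denote the coefficient of the identity permutation. Let $\mathfrak a\subseteq\mathbb C[S_L]$ be the sum of the blocks with at most $j$ rows, with inner product $\tau(u^*v)$. On $\mathfrak a$, each $J_h$ has eigenvalues at least $1-j$. For $|i|\le q$, the eigenvalues of $n+i+J_h$ are therefore at least $n-q+1-j=1$. Consequently:

$$\text{On }\mathfrak a,\ \text{left multiplication by }H(z)\text{ is regular and positive definite at }z=n. \tag{4}$$

### 4.2. An invariant tensor

Let $u_1,\dots,u_{n^2}$ be Hermitian matrices, orthonormal for the trace form. Put $\xi=\sum\theta_iu_i$, where the $\theta_i$ generate an exterior algebra. The following facts are classical; see [F, HP]. We have $\xi^{2n}=0$, traces of positive even powers of $\xi$ vanish, traces of odd powers anticommute, and
$$\operatorname{tr}\xi\cdot\operatorname{tr}\xi^3\cdots\operatorname{tr}\xi^{2n-1}=\gamma_n\theta_1\cdots\theta_{n^2},\qquad\gamma_n\ne0. \tag{5}$$

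Give $N$ tensor positions the weights
$$(d_1,\dots,d_N)=(\underbrace{1,\dots,1}_{t},\ a,\ 2j+1,\ 2j+3,\dots,2n-1).$$
Their sum is $n^2$. Define $\Omega\in M_n^{\otimes N}$ by
$$\xi^{d_1}\otimes\cdots\otimes\xi^{d_N}=\theta_1\cdots\theta_{n^2}\,\Omega .$$
Thus $\Omega$ is the alternating sum over all orderings of the $u_i$, each ordering being cut into consecutive products of lengths $d_1,\dots,d_N$. Taking adjoints reverses each product, so $\Omega^*=\pm\Omega$.

Let $S_N$ act on $(\mathbb C^n)^{\otimes N}$ in the usual way, and let $\operatorname{Tr}$ be the trace on this space. We claim that
$$\operatorname{Tr}(\rho\,\Omega^2)=t!\sum_{|I|=m}\operatorname{tr}f_{m,n}(u_I). \tag{6}$$
Indeed,
$$\Omega=\sum\pm u_{i_1}\otimes\cdots\otimes u_{i_t}\otimes\omega(u_I).$$
Here the indices $i_1,\dots,i_t$ are distinct, $I$ is their complement, and $\omega$ is the alternating tensor polynomial with block lengths $d_L,\dots,d_N$. By orthonormality, the partial trace of $\Omega^2$ over the first $t$ positions is $t!\sum_I\omega(u_I)^2$. On the remaining positions, the trace of $\rho\,(Y_L\otimes\cdots\otimes Y_N)$ is $\operatorname{tr}(Y_N\cdots Y_L)$. This gives (6).

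Conjugation has determinant $1$ on $M_n$, so $\Omega$ commutes with $GL_n$. By Schur–Weyl duality, we may identify $\Omega$ with a unique element of the blocks of $\mathbb C[S_N]$ having at most $n$ rows. For $w\in\mathbb C[S_N]$ we have $\operatorname{Tr}w=\tau(\kappa(n)w)$. Put
$$\Phi=\kappa(n)\Omega=\sum_\sigma\operatorname{Tr}(\sigma^{-1}\Omega)\,\sigma .$$
Then $\Phi^*=\pm\Phi$.

**Lemma 4.** *The element $\Phi$ is nonzero and lies in $\mathfrak a$.*

*Proof.* The weight of a cycle of $\sigma$ is the sum of the weights of its positions. Up to the sign from reordering exterior factors, $\operatorname{Tr}(\sigma^{-1}\Omega)\,\theta_1\cdots\theta_{n^2}$ is the product of the elements $\operatorname{tr}\xi^d$ over the cycle weights $d$. By the facts above, it is nonzero exactly when the cycle weights are $1,3,\dots,2n-1$.

For such a $\sigma$, the last $q$ positions are fixed. Indeed, the last has weight $2n-1$ and must form a cycle by itself. The preceding one must then be the cycle of weight $2n-3$, and so on. Hence $\Phi\in\mathbb C[S_L]$.

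For $\sigma\in S_L$, the coefficient is $\pm\gamma_n$ if the cycle weights on the first $L$ positions are $1,3,\dots,2j-1$, and zero otherwise. The sign depends only on $\sigma$ and $d_1,\dots,d_L$. Such a $\sigma$ exists: join position $L$ to $2j-1-a$ positions of weight one, and split the other $(j-1)^2$ positions into cycles of lengths $1,3,\dots,2j-3$. Thus $\Phi\ne0$.

This description also shows that $\Phi=(\gamma_n/\gamma_j)\Phi'$, where $\Phi'$ is constructed in the same way from $j\times j$ matrices and the weights $d_1,\dots,d_L$. By its construction, $\Phi'\in\mathfrak a$. ∎

We have $\Omega=\lim_{z\to n}\kappa(z)^{-1}\Phi$, and the maps $\mathcal E_l$ preserve $\tau$. Lemmas 3 and 4 and statement (4) therefore give
$$\operatorname{Tr}(\rho\,\Omega^2)=\tau(\rho\,\Omega\,\Phi)=\lim_{z\to n}\tau\big(\rho\,\kappa(z)^{-1}\Phi^2\big)=\pm\,\tau\big(\Phi^*H(n)\Phi\big)\ne0 .$$
By (6), Theorem B follows. ∎

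## 5. Proof of Theorem C

### 5.1. The optimal degree

Put $f=f_{m,n-2}$ and $f'=[\mathsf{xy}\,v_{m-1,n-2}]$. Both have degree two in each variable. For such a polynomial $g$, let $x_mg_1$ be the sum of its terms beginning with $x_m$, and let $x_m^2g_2$ be the sum of its terms beginning with $x_m^2$. The word $v_{m,n-2}$ begins with $\mathsf{xx}$, so
$$f_2=0,\qquad f_2'=f_{m-1,n-2}.$$

By Theorem B, $f$ is nonzero on generic matrices of size $n-2$, so its general value there is invertible. Adding a zero row and column gives a value of size $n-1$ with simple eigenvalue $0$. By (S4) and Theorem B, a general tuple $Y\in M_{n-1}(k)^m$ has two properties: $f(Y)$ is invertible with distinct eigenvalues, and $f_2'(Y)$ is invertible.

For a row vector $w$ and a scalar $d$, consider the point $x^0\in M_n^m$ given by
$$x^0_i=\begin{pmatrix}Y_i&0\\0&0\end{pmatrix}\quad(i<m),\qquad x^0_m=\begin{pmatrix}Y_m&0\\w&d\end{pmatrix}.$$
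For $g=f$ or $f'$, block multiplication gives
$$g(x^0)=\begin{pmatrix}g(Y)&0\\w\big(g_1(Y)+d\,g_2(Y)\big)&0\end{pmatrix}.$$
So $0$ is a simple eigenvalue of $f(x^0)$, with left eigenvector $\ell=(-wf_1(Y)f(Y)^{-1},\,1)$. Moreover $\ell f'(x^0)=(wV,0)$, where
$$V=d\,f_2'(Y)+f_1'(Y)-f_1(Y)f(Y)^{-1}f'(Y).$$
Choose $d$ so that $V$ is invertible. Then choose $w$ so that $wV$ is a cyclic row vector for $f(Y)$. At $x^0$, the $n$ rows
$$\ell,\ \ \ell f',\ \ \ell f'f,\ \dots,\ \ell f'f^{\,n-2} \tag{7}$$
are linearly independent.

We now return to generic matrices. Let $F=k(M_n^m)$, and let $\mathcal A\subseteq M_n(\bar F)$ be the $\bar F$-algebra generated by $f$ and $f'$. It is a scalar extension of a division $K$-subalgebra of $UD$. Since the characteristic is zero, it is semisimple.

By (S4), the characteristic polynomial $\chi$ of $f$ has distinct roots. Choose an irreducible factor of $\chi$ over $k[M_n^m]$ that vanishes at $(x^0,0)$, and let $\lambda$ be a root of this factor. Evaluation at $x^0$ extends to $k[M_n^m][\lambda]$ by $\lambda\mapsto0$.

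Let $\varepsilon\in\mathcal A$ be the polynomial $\chi(z)/(z-\lambda)$ evaluated at $f$. It is a nonzero multiple of a rank one idempotent. It specializes to a rank one matrix with row space spanned by $\ell$. By (7), $\dim\varepsilon\mathcal A\ge n$.

Since $\mathcal A$ is semisimple and $\dim\varepsilon\mathcal A\varepsilon=1$, the right module $\varepsilon\mathcal A$ is simple. Hence $\dim\mathcal A\ge n^2$. By (S3), part 1 follows.

### 5.2. The linear bound

Suppose some polynomials generate a subalgebra of PI-degree $n\ge2$ in $G_{m,n}$. In $G_{m,n+1}$ they generate a subalgebra whose PI-degree is at least $n$ and divides $n+1$. It therefore equals $n+1$. Invariants lift to the free algebra by complete reducibility. So it suffices to treat the least $n$ with $m\le n^2-2$.

The case $m=2$ is covered by $Q,Q'$ in §3.3. We may thus assume $n\ge3$ and $t=n^2-m\le2n$. We shall construct an element $h$ as in Lemma 2 of degree $18m$. Then $h\delta A$ and $h\delta^3B$, of degrees $20m$ and $24m$, have the required property. The construction is defined over $\mathbb Q$.

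Let $\Delta(u_1,\dots,u_{n^2})$ be the determinant of $n^2$ matrices regarded as vectors. The multilinear form of $f_{n^2,n}$ is a nonzero multiple of $\Delta(u)\Delta(v)\cdot1$, by [F] or Theorem B. Also,
$$n\operatorname{tr}(w)\,\Delta(u)=\sum_i\Delta(u_1,\dots,wu_i,\dots,u_{n^2}).$$
It follows that
$$\Delta(u)\Delta(v)\,T\subseteq G\qquad\text{for all }u,v\in G^{n^2}. \tag{8}$$

Read indices modulo $n$, and let $\mathcal D_b$ be the set of matrix units $e_{i,i+b}$. Let $W$ be spanned by all but $t$ of the matrix units, chosen as follows.

* If $n\ge4$, omit units from $\mathcal D_2\cup\mathcal D_3$. An omitted unit is a product of three retained units, of types $(0,1,1)$ or $(1,1,1)$ respectively.
* If $n=3$, omit units from $\mathcal D_0\cup\mathcal D_2$. An omitted unit is a product of three or five units of $\mathcal D_1$ respectively.

Suppose the two classes contribute $p$ and $p'$ omitted units, with factorizations of odd lengths $l$ and $l'$. In new variables, form
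$$\Delta\big(x_1,\dots,x_m,\ (y_{i1}\cdots y_{il})_{i\le p},\ (z_{i1}\cdots z_{il'})_{i\le p'}\big).$$
Alternate this over each set $\{y_{1s},\dots,y_{ps}\}$ and each set $\{z_{1s},\dots,z_{p's}\}$, and call the result $\Theta$. Its variables are partitioned into at most $1+l+l'\le9$ alternating sets.

Substitute the basis of $W$ for the $x_i$, and the factorizations of the omitted units for the other variables. The products are all nonzero only if, within each class, all the alternating permutations coincide. Since $l$ and $l'$ are odd, their signs cancel the sign from permuting the arguments of $\Delta$. The value is $\pm p!\,p'!\neq 0$. So $\Theta$ is nonzero on $W$, and hence on the span of a general $m$-tuple.

Let $\Theta'$ be obtained from $\Theta$ by reversing every product. Restrict both to the span of the $X_i$, pair them using the trace form, and multiply by $\delta^9$:
$$h=\delta^9\sum_{\mathbf I,\mathbf J}\Theta(X_{\mathbf I})\,\Theta'(X_{\mathbf J})\prod_s\det\big((\Gamma^{-1})_{I_s,J_s}\big).$$
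Here $s$ runs over the alternating sets, and $I_s,J_s$ run over subsets of $\{1,\dots,m\}$ of the corresponding size.

The pairing depends only on the span, so $h$ is $SL_m$-invariant of degree $18m$. By Jacobi's formula, $\delta$ times any minor of $\Gamma^{-1}$ lies in $C$. So $h\in C$, and $hT\subseteq G$ by (8).

Finally, on Hermitian arguments $\Theta'=\pm\overline\Theta$, and $\Gamma$ is positive definite for an independent Hermitian tuple. There $h=\pm\delta^9\|\Theta\|^2$, where the norm is that of the restriction to the span. Hermitian tuples are Zariski dense, so $h\ne0$. ∎

## 6. Proof of Theorem D

Put $Z=C^{SL_m}$. By the Nagata–Haboush finiteness theorem, $Z$ is finitely generated and $T^{SL_m}$ is a finite $Z$-module.

**The fraction field.** We use the notation of §3.2. Let $K_0\subseteq K^{GL_m}$ be the field generated by all the elements $\widetilde c$. By (1), $K=K_0(y_{ij})$.

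The $y_{ij}$ are algebraically independent over $K_0$, since a relation $p(y)=0$ gives $p(yg)=0$ for all $g\in GL_m(k)$. Hence $K^{SL_m}=K_0(\det y)$. The elements $\widetilde c$ and $\det y$ lie in $Z[1/(\delta\eta)]$, so
$$\operatorname{Frac}Z=K^{SL_m}=K_0(\det y).$$
By (S2), $Z$ has Krull dimension $D+1$.

**The leading terms.** By the Hilbert–Serre theorem,
$$\dim Z[rm]=c(r)\,r^D+O(r^{D-1}),$$
where $c(r)$ is periodic, rational, nonnegative and not identically zero. Multiplication by $\delta$ and by $\eta$ gives $c(r+2)\ge c(r)$ and $c(r+2e+1)\ge c(r)$. Periodicity forces equality in both. So $c(r)$ is a positive constant $c_{m,n}$.

The coordinates of an element of $T^{SL_m}$ in the basis $E_i$ lie in $K^{SL_m}$. Therefore the elements $\delta^sE_i$, for large $s$, generate a free $Z$-submodule of $T^{SL_m}$ of rank $n^2$ with torsion quotient. A finite graded torsion module has Hilbert function $O(r^{D-1})$. This proves the formula for $T$.

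The formulas for $G$ and $Z(G)$ follow from the inclusions given by Lemma 2:
$$hT^{SL_m}\subseteq G^{SL_m}\subseteq T^{SL_m},\qquad hZ\subseteq Z(G)^{SL_m}\subseteq Z.$$

**Independence of the field.** Let $Z_{\mathbb Z}$ be the ring of invariants of the group scheme $SL_m\times SL_n$ in $\mathbb Z[M_n^m]$. In each degree it is a direct summand. So $Z'=Z_{\mathbb Z}\otimes k$ embeds in $Z$ and has the characteristic zero Hilbert function. In characteristic zero, $Z'=Z$.

In characteristic $p$ we use power reductivity [FK]: for a Chevalley group scheme and an equivariant surjection of commutative rings, every invariant of the quotient has a power that lifts to an invariant. Applied to reduction modulo $p$, it shows that $Z$ is integral over $Z'$. Thus $Z$ is finite over $Z'$, and $Z'$ is finitely generated.

Let $c$ be a characteristic coefficient of a word. For large $e$ and $s$, the elements $\delta$, $\eta$ and $(\delta\eta)^s\widetilde c$ are given by formulas over $\mathbb Z$, so they lie in $Z'$. Hence $\operatorname{Frac}Z'=\operatorname{Frac}Z$, and $Z/Z'$ is a finite torsion $Z'$-module. The Hilbert functions of $Z$ and $Z'$ therefore have the same leading coefficient. ∎

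## References

[CW] A. Chirvasitu and M. Wasilewski, *Random quantum graphs*, arXiv:2011.14149.

[D] S. Donkin, *Invariants of several matrices*, Invent. Math. 110 (1992), 389–401.

[F] E. Formanek, *A conjecture of Regev about the Capelli polynomial*, J. Algebra 109 (1987), 93–114.

[FK] V. Franjou and W. van der Kallen, *Power reductivity over an arbitrary base*, Doc. Math., Extra Volume Suslin (2010), 171–195.

[GL] R. M. Guralnick and R. Lawther, *Generic stabilizers in actions of simple algebraic groups*, arXiv:1904.13375.

[HP] F. Huber and C. Procesi, *Tensor polynomial identities*, arXiv:2011.04362.

[J] A.-A. A. Jucys, *Symmetric polynomials and the center of the symmetric group ring*, Rep. Math. Phys. 5 (1974), 107–112.

[MN] S. Matsumoto and J. Novak, *Jucys–Murphy elements and unitary matrix integrals*, Int. Math. Res. Not. (2013), 362–397.

[P] C. Procesi, *A note on the Formanek Weingarten function*, Note Mat. 41 (2021), 69–109.

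[R] L. H. Rowen, *Polynomial Identities in Ring Theory*, Academic Press, 1980.

[RV] Z. Reichstein and N. Vonessen, *Group actions and invariants in algebras of generic matrices*, Adv. Appl. Math. 37 (2006), 481–500.
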